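\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\bi}{\mathbf i}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\BH}{BH}
\DeclareMathOperator{\MIX}{MIX}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\re}{Re}

\title{{\bf Mahler's measure and contractive\\ Bohnenblust-Hille inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that any two polynomials on the $n$-dimensional torus which have degree at most one in each variable satisfy the sharp inequality $|\langle P,Q\rangle|\le\|P\|_\infty M(Q)$, where $M$ is Mahler's measure. A refinement of the argument gives $\|P\|_2\le\|P\|_\infty^{1/3}\|P\|_1^{2/3}$. Neither estimate depends on the dimension or on the total degree. We deduce that complex $m$-linear forms satisfy a Bohnenblust-Hille inequality with exponent $\frac{6m}{3m+1}$ and constant one. The underlying mixed $\ell_q[\ell_2]$-inequality is contractive for $q\ge3/2$, while its constants grow exponentially for $q<4/3$. We also show that the complex multilinear constant for the Lorentz space $\ell_{\frac{2m}{m+1},1}$ is at least $m^{3/4-o(1)}$, and give applications to tetrahedral polynomials and Dirichlet series.
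\end{abstract}

\section{Introduction and classical results}

Bohnenblust and Hille \cite{BH} discovered that the supremum norm of an $m$-linear form, or of an $m$-homogeneous polynomial, on $\C^n$ controls the $\ell_{\frac{2m}{m+1}}$-norm of its coefficients, with a constant which does not involve $n$. Most applications depend on the way this constant varies with $m$. For polynomials, exponential growth was reached in \cite{DFOOS}, subexponential growth in \cite{BPS}, and polynomial growth very recently in \cite{PT26}. For the Boolean cube see \cite{Iv,STV}.

The usual proofs compare the $L_2$-norm of a polynomial with a smaller $L_p$-norm by an inequality of Khinchine type, and pay a fixed factor for each degree. This loss is unavoidable for a comparison of two norms. Our aim is to show that for complex multilinear forms it disappears altogether once the supremum norm is admitted as a third quantity. We begin by recalling the inequalities in question and the problems which motivate us.

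\bigskip

\noindent{\bf The multilinear BH-inequality.} We follow the notation of \cite{DM}. Let $\mathcal M(m,n)=\{1,\dots,n\}^m$. For a complex matrix $a=(a_\bi)_{\bi\in\mathcal M(m,n)}$ put
\[
\|a\|_\infty=\sup\Big\{\Big|\sum_{\bi}a_\bi\,x^1_{i_1}\cdots x^m_{i_m}\Big|\,;\ |x^k_i|\le1\Big\},
\]
and, for a sequence space $X$, let $\BH^{\rm mult}_X(m)$ be the least $C$ such that $\|a\|_X\le C\|a\|_\infty$ for all $n$ and $a$. The case $m=2$, $X=\ell_{4/3}$ goes back to Littlewood \cite{L}. Bayart, Pellegrino and Seoane \cite{BPS} proved that
\begin{equation}\label{bps}
\BH^{\rm mult}_{\ell_{\frac{2m}{m+1}}}(m)\le C\,m^{\frac{1-\gamma}2},
\end{equation}
where $\gamma$ is Euler's constant. These constants are conjectured to be bounded (see \cite{PT18}), and they equal one if $\|a\|_\infty$ is replaced by the larger completely bounded norm \cite{ADEP}. Interpolating \eqref{bps} with Parseval's identity gives bounded constants only for exponents $2-O\big(\frac1{m\log m}\big)$, whereas the critical exponent is $2-\frac2{m+1}$.

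\begin{problem}
How far below $2$ may the exponent $r=r(m)$ be taken if $\BH^{\rm mult}_{\ell_r}(m)$ is to stay bounded?
\end{problem}

\noindent Theorem \ref{main} shows that
\begin{equation}\label{three}
\BH^{\rm mult}_{\ell_{\frac{6m}{3m+1}}}(m)=1\qquad\text{for every }m.
\end{equation}
This is the critical exponent for the degree $3m$. Hence the largest admissible distance from $2$ has the order $1/m$, and we determine it up to a factor $3$. We do not settle the conjecture at the critical exponent itself, except for forms on $\C^2$ (Proposition \ref{two}).

\bigskip

\noindent{\bf The mixed and the Lorentz BH-inequality.} Let $\MIX_q(m)$ be the least $C$ such that for all $n$, $a$ and $1\le k\le m$
\begin{equation}\label{mixed}
\bigg(\sum_{j=1}^n\Big(\sum_{\bi\,:\,i_k=j}|a_\bi|^2\Big)^{q/2}\bigg)^{1/q}\le C\,\|a\|_\infty .
\end{equation}
The classical bound $\MIX_1(m)\le\sqrt2^{\,m-1}$ enters the theorem of Blei and Fournier \cite{BF} that the Lorentz space $\ell_{\frac{2m}{m+1},1}$ satisfies a BH-inequality. Defant and Masty{\l}o \cite{DM} showed that no smaller symmetric space does, and asked whether its constant is at most $m^\delta$ for some $\delta$.

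\begin{problem}
For which $q$ is $\MIX_q(m)$ bounded in $m$, and how small can the exponent $\delta$ in the question of Defant and Masty{\l}o be?
\end{problem}

\noindent For real scalars the constants in \eqref{mixed} grow exponentially for every $q<2$. For complex scalars we find a threshold between $4/3$ and $3/2$ (Theorems \ref{main} and \ref{lowermix}). We also prove that necessarily $\delta\ge3/4$ (Theorem \ref{lowerlorentz}).

\bigskip

Why does Mahler's measure enter? Call a polynomial \emph{tetrahedral} if it has degree at most one in each variable; multilinear forms are of this kind. Our basic result, Theorem \ref{mahler}, is that all such polynomials satisfy
\[
|\langle P,Q\rangle|\le\|P\|_\infty\,M(Q).
\]
So the $L_1$-norm in H\"older's inequality may be replaced by the geometric mean, at no cost and in every dimension. In one variable this is a case of the inequality of de Bruijn and Springer \cite{dBS} (see also \cite{Ar}). If $Q$ has no zeros in the polydisc, it follows from the theorem that Schur products of Lee-Yang polynomials are again Lee-Yang polynomials, which rests on Asano contractions \cite{Ru,Hi}. Comparisons of $M(P)$ with $L_p$-norms whose constants depend on the dimension or the degree are proved in \cite{DM2}. As in Bonami's work on hypercontractivity \cite{Bo}, we argue by induction from a one-variable inequality. The point is that the last variables of $P$ and $Q$ are allowed to take different values.

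\section{Preliminaries}

All integrals over $\T^n$ refer to normalized Haar measure, $|E|$ is the measure of $E\subset\T^n$, and $\langle P,Q\rangle=\int P\overline Q$. For a bounded measurable function $g$ let
\[
M(g)=\exp\int\log|g|\in[0,\infty).
\]
Then $M(g)\le\|g\|_1$, and Jensen's formula gives $M(\alpha+\beta\overline w)=\max(|\alpha|,|\beta|)$ on $\T$. Applying the first fact to $g_1/(g_1+g_2)$ and $g_2/(g_1+g_2)$ shows that
\begin{equation}\label{super}
M(g_1)+M(g_2)\le M(g_1+g_2),\qquad g_1,g_2\ge0 .
\end{equation}
If $P$ has degree at most $m$, $R\ge1$ and $\max_j|z_j|\le R$, then
\begin{equation}\label{growth}
|P(z)|\le R^m\|P\|_\infty ,
\end{equation}
by the maximum principle for $\lambda\mapsto\lambda^mP\big(z/(R\lambda)\big)$. For the Lorentz norm of a finite family $x$, with decreasing rearrangement $x^*$, we use the formula
\begin{equation}\label{lorentz}
\|x\|_{\ell_{p,1}}=\sum_kx_k^*\big(k^{1/p}-(k-1)^{1/p}\big)=\int_0^\infty\big(\card\{i\,;\ |x_i|\ge s\}\big)^{1/p}\,ds .
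\end{equation}

Given tetrahedral polynomials $P,Q$ in $n$ variables, we single out the last variable and write $P=P_0+z_nP_1$, $Q=Q_0+z_nQ_1$. For $z,w\in\T$ put $P^z=P_0+zP_1$ and $Q^w=Q_0+wQ_1$. With $B_{kl}=\langle P_k,Q_l\rangle$ we have
\begin{equation}\label{B}
B(z,w):=\langle P^z,Q^w\rangle=B_{00}+B_{10}z+B_{01}\overline w+B_{11}z\overline w,
\qquad\langle P,Q\rangle=B_{00}+B_{11},
\end{equation}
and
\begin{equation}\label{affine}
\|P^z\|_2^2=\|P\|_2^2+2\re\big(z\langle P_1,P_0\rangle\big).
\end{equation}

Finally, we need a well known form of Blei's inequality (see \cite{BPS}), whose short proof will be used again in Section 5.

\begin{lemma}\label{blei}
Let $1\le q<2$ and $\frac1r=\frac1{mq}+\frac{m-1}{2m}$. If the left side of \eqref{mixed} is at most $1$ for every $k$, then $\|a\|_{\ell_r}\le1$.
\end{lemma}

\begin{proof}
Let $w_{k,j}^2=\sum_{\bi:\,i_k=j}|a_\bi|^2$. For $a_\bi\ne0$ put $\rho_\bi=\prod_kw_{k,i_k}^{(q-2)/m}$, and let $\tau=\frac{mq}{2-q}$, so that $\frac r2=\frac\tau{1+\tau}$. The inequality between geometric and arithmetic means gives
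\[
\sum_\bi|a_\bi|^2\rho_\bi\le\frac1m\sum_k\sum_jw_{k,j}^q\le1,
\qquad\text{and also}\qquad
\sum_\bi\rho_\bi^{-\tau}\le\prod_k\sum_jw_{k,j}^q\le1 .
\]
Since $|a_\bi|^r=(|a_\bi|^2\rho_\bi)^{r/2}(\rho_\bi^{-\tau})^{1-r/2}$, H\"older's inequality finishes the proof.
\end{proof}

\section{Mahler's measure and the supremum norm}

\begin{theorem}\label{mahler}
For every $n$ and all tetrahedral polynomials $P,Q$ in $n$ variables,
\[
|\langle P,Q\rangle|\le\|P\|_\infty\,M(Q).
\]
In particular, $\|P\|_2^2\le\|P\|_\infty M(P)$.
\end{theorem}

\begin{proof}
For $n=0$ there is nothing to prove. If the result holds for $n-1$ variables, then in the notation of \eqref{B}
\[
|B(z,w)|\le\|P\|_\infty M(Q^w),\qquad z,w\in\T .
\]
Taking the maximum over $z$ we obtain
\[
|B_{00}+B_{01}\overline w|+|B_{10}+B_{11}\overline w|\le\|P\|_\infty M(Q^w).
\]
Now take geometric means with respect to $w$. By \eqref{super} and Jensen's formula, the mean of the left side is at least $|B_{00}|+|B_{11}|\ge|\langle P,Q\rangle|$. By Fubini's theorem, the mean of the right side is $\|P\|_\infty M(Q)$.
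\end{proof}

\noindent For $P=Q=\prod_{j=1}^n(1+z_j)$ both sides equal $2^n$. So the constant is optimal, and an inequality $\|P\|_2\le C\|P\|_\infty^{1-\theta}M(P)^\theta$ with $C$ independent of $n$ forces $\theta\le1/2$. The polynomials $(1+z)^r$ show that no $\theta>0$ works without a restriction on the degree in each variable.

Since $M(P)\le\|P\|_\infty^{1-|E|}(\sup_E|P|)^{|E|}$, we immediately get a Remez inequality and a small ball estimate which are free of both dimension and degree.

\begin{corollary}\label{remez}
Let $P\ne0$ be tetrahedral. For every $E\subset\T^n$ of positive measure and every $0<\varepsilon<1$,
\[
\sup_E|P|\ge\|P\|_\infty\Big(\frac{\|P\|_2}{\|P\|_\infty}\Big)^{2/|E|},
\qquad
\big|\{|P|\le\varepsilon\|P\|_\infty\}\big|\le\frac{2\log(\|P\|_\infty/\|P\|_2)}{\log(1/\varepsilon)} .
\]
\end{corollary}

\subsection{From Mahler's measure to the $L_1$-norm}

H\"older's inequality gives $\|P\|_2\le\|P\|_\infty^{1/2}\|P\|_1^{1/2}$, with equality for indicator functions. The next theorem says that tetrahedral polynomials stay far from indicator functions, however large their degree.

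\begin{theorem}\label{Lone}
For every $n$ and all tetrahedral polynomials $P,Q$ in $n$ variables,
\[
|\langle P,Q\rangle|\le\|P\|_\infty^{1/2}\,\|P\|_2^{1/2}\,\|Q\|_1 .
\]
In particular, $\|P\|_2^{3/2}\le\|P\|_\infty^{1/2}\|P\|_1$.
\end{theorem}

The induction step is contained in the following lemma. We will move $z$ away from $w$ by a M\"obius transformation, in the direction in which $\|P^z\|_2$ decreases.

\begin{lemma}\label{step}
Let $0\le b\le1$, let $g\ge0$ be integrable on $\T$, and suppose that $B(z,w)=B_{00}+B_{10}z+B_{01}\overline w+B_{11}z\overline w$ satisfies
\[
|B(z,w)|\le|1-bz|^{1/2}g(w),\qquad z,w\in\T .
\]
Then $|B_{00}+B_{11}|\le(1+b^2)^{1/4}\int g$.
\end{lemma}

\begin{proof}
Denote the right side of the conclusion by $R$. Let $\alpha_0\in[0,1)$ solve $b(1-\alpha_0^2)=2\alpha_0$; then $(1+\alpha_0b)^2=1+b^2$. For $0\le\alpha\le\alpha_0$ define
\[
\alpha'=\frac{\alpha+b}{1+\alpha b}\le1,\qquad
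\phi(w)=\frac{w-\alpha}{1-\alpha w},\qquad
\psi(w)=(1-\alpha w)^{-1/4}(1-\alpha'w)^{-1/4},
\]
and let $h=|\psi|^2$ on $\T$. Put $h_0=\int h$ and $h_1=\int wh=\int\overline wh$. Both depend continuously on $\alpha$, since $h\le C|1-w|^{-1/2}$ with $C$ independent of $\alpha$. Finally, let
\[
T_+=(1-\alpha)(h_0+h_1),\qquad T_-=(1+\alpha)(h_0-h_1).
\]

We first show that it suffices to find $\alpha\in[0,\alpha_0]$ with $T_+\ge1$ and $T_-\ge1$. Put $\beta_\pm=\frac12B(\pm1,\pm1)$, so that $B_{00}+B_{11}=\beta_++\beta_-$ and $B_{10}+B_{01}=\beta_+-\beta_-$. Multiplying out gives
\begin{align*}
\int(1-\alpha w)h(w)B(\phi(w),w)\,dw
&=(h_0-\alpha h_1)(B_{00}+B_{11})+(h_1-\alpha h_0)(B_{10}+B_{01})\\
&=T_+\beta_++T_-\beta_- .
\end{align*}
Since $1-b\phi(w)=(1+\alpha b)\frac{1-\alpha'w}{1-\alpha w}$, the integrand has modulus at most
\[
(1+\alpha b)^{1/2}g(w)\le(1+b^2)^{1/4}g(w).
\]
Hence $|T_+\beta_++T_-\beta_-|\le R$. The function $zB(\overline z,w)$ has the same form as $B$ and obeys the same bound, and its parameters are $\beta_+$ and $-\beta_-$. So also $|T_+\beta_+-T_-\beta_-|\le R$. Now
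\[
\beta_++\beta_-=\frac{T_+^{-1}+T_-^{-1}}2\,(T_+\beta_++T_-\beta_-)+\frac{T_+^{-1}-T_-^{-1}}2\,(T_+\beta_+-T_-\beta_-),
\]
and therefore $|\beta_++\beta_-|\le\max(T_+^{-1},T_-^{-1})\,R\le R$.

Next we check that $T_-\ge1$ for $\alpha=\alpha_0$. In this case $\alpha'=\frac{3\alpha-\alpha^3}{1+\alpha^2}$. Write $\psi=1+\psi_1w+\psi_2w^2+\cdots$ and $s=\frac\alpha{1+\alpha^2}\le\frac12$. Then
\[
\psi_1=\frac{\alpha+\alpha'}4=s,\qquad
\psi_2=\frac5{32}(\alpha+\alpha')^2-\frac{\alpha\alpha'}4\le\frac74s^2,
\]
because $\alpha\alpha'=s^2(3-\alpha^2)(1+\alpha^2)\ge3s^2$. In particular $\psi_1-\psi_2\ge s-\frac74s^2\ge0$. Bessel's inequality yields
\[
h_0-h_1=\frac12\|(1-w)\psi\|_2^2\ge\frac12\Big(1+(1-s)^2+\big(s-\tfrac74s^2\big)^2\Big)
=1-s+s^2-\tfrac74s^3+\tfrac{49}{32}s^4 .
\]
As $\alpha=s(1+\alpha^2)\ge s+s^3$, we obtain
\[
T_-\ge1+\frac{s^3}{32}\big(8-39s+81s^2-56s^3+49s^4\big)\ge1+\frac{s^3}{32}\big(8-39s+53s^2\big)\ge1,
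\]
the last step because $39^2<4\cdot8\cdot53$.

If $T_+\ge T_-$ for $\alpha=\alpha_0$, we are done. Otherwise note that $T_+\ge T_-$ for $\alpha=0$: the Taylor coefficients of $\psi$ are nonnegative, and so $h_1\ge0$. By continuity there is $\alpha\in[0,\alpha_0]$ with $T_+=T_-$, that is, with $h_1=\alpha h_0$. For this $\alpha$,
\[
T_+=T_-=(1-\alpha^2)h_0=\int|1-\alpha w|^2h(w)\,dw\ge M\big(|1-\alpha w|^{3/2}|1-\alpha'w|^{-1/2}\big)=1,
\]
by Jensen's inequality and Jensen's formula. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lone}]
Again the case $n=0$ is trivial, and we argue by induction. Rotating the last variable in both $P$ and $Q$ changes none of the quantities in the statement. So by \eqref{affine} we may assume that
\[
\|P^z\|_2^2=\|P\|_2^2\,\frac{|1-bz|^2}{1+b^2},\qquad z\in\T,
\]
for some $0\le b\le1$. The induction hypothesis gives
\[
|B(z,w)|\le\|P\|_\infty^{1/2}\|P\|_2^{1/2}(1+b^2)^{-1/4}\,|1-bz|^{1/2}\,\|Q^w\|_1 .
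\]
Since $\int\|Q^w\|_1\,dw=\|Q\|_1$, the result follows from Lemma \ref{step} and \eqref{B}.
\end{proof}

\section{Multilinear $\pmb{\BH}$-inequalities with constant one}

We are now in a position to prove \eqref{three}.

\begin{theorem}\label{main}
For each $m$ we have $\MIX_q(m)=1$ whenever $q\ge3/2$. Moreover, every complex matrix $a=(a_\bi)_{\bi\in\mathcal M(m,n)}$ satisfies
\[
\Big(\sum_\bi|a_\bi|^{\frac{6m}{3m+1}}\Big)^{\frac{3m+1}{6m}}\le\|a\|_\infty .
\]
\end{theorem}

\begin{proof}
Let $\|a\|_\infty=1$ and fix $k$. The polynomials
\begin{equation}\label{Fj}
F_j=\sum_{\bi\,:\,i_k=j}a_\bi\prod_{l\ne k}x^l_{i_l},\qquad1\le j\le n,
\end{equation}
are tetrahedral in $(m-1)n$ variables. Choosing $x^k$ suitably shows that $\sum_j|F_j|\le1$ everywhere on the torus. By Theorem \ref{Lone},
\[
\sum_j\|F_j\|_2^{3/2}\le\sum_j\|F_j\|_\infty^{1/2}\|F_j\|_1\le\int\sum_j|F_j|\le1 .
\]
This is \eqref{mixed} with $q=3/2$ and $C=1$. Larger $q$ follow by monotonicity, and a single monomial shows that $C$ cannot be smaller. Lemma \ref{blei} gives the second statement.
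\end{proof}

Differentiating $\ell_r$-norms at $r=2$ produces entropies, and so the theorem controls the entropy of the coefficients.

\begin{corollary}\label{entropy}
For $a\ne0$ let $\pi_\bi=|a_\bi|^2/\|a\|_{\ell_2}^2$. Then
\[
\sum_\bi\pi_\bi\log\frac1{\pi_\bi}\le6m\,\log\frac{\|a\|_\infty}{\|a\|_{\ell_2}} .
\]
\end{corollary}

\begin{proof}
Let $H$ be the left side and $r=\frac{6m}{3m+1}$. By Jensen's inequality,
\[
\|a\|_\infty^r\ge\|a\|_{\ell_2}^r\sum_\bi\pi_\bi^{r/2}\ge\|a\|_{\ell_2}^r\,e^{(1-r/2)H},
\]
and $r/(1-r/2)=6m$.
\end{proof}

\noindent The matrices of Bohnenblust and Hille (see \cite[Section 3]{DM}) have unimodular entries and $\|a\|_\infty\le n^{(m+1)/2}$. Thus $6m$ cannot be replaced by any number below $2m$.

In dimension two the critical exponent is within reach by a more elementary use of \eqref{affine}.

\begin{proposition}\label{two}
For every $m$ and every complex matrix $a=(a_\bi)_{\bi\in\mathcal M(m,2)}$ we have $\|a\|_{\ell_{\frac{2m}{m+1}}}\le\|a\|_\infty$.
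\end{proposition}

\begin{proof}
Let $P,Q$ be tetrahedral. By \eqref{affine}, each of the conditions $\|P^z\|_2\ge\|P\|_2$ and $\|Q^z\|_2\ge\|Q\|_2$ holds on a closed half circle, and two such arcs meet. Fixing the variables one after another, we find a point of the torus at which both $|P|\ge\|P\|_2$ and $|Q|\ge\|Q\|_2$. For the polynomials in \eqref{Fj} this gives $\|F_1\|_2+\|F_2\|_2\le\|a\|_\infty$. Now apply Lemma \ref{blei} with $q=1$.
\end{proof}

\subsection{Lower bounds -- part I}

Over the reals, the $2^N$ forms $\prod_{j=1}^N\frac12(y_1^j\pm y_2^j)$ have disjoint supports on the cube. They are the terms of the well known address function, and they show that the constants in \eqref{mixed} grow exponentially for all $q<2$. Theorem \ref{Lone} rules out such an example on the torus, but an imperfect one survives.

\begin{theorem}\label{lowermix}
For each $1\le q<4/3$ there is $c>1$ such that $\MIX_q(m)\ge c^m$ for all large $m$. Moreover, an inequality $\|P\|_2\le C\|P\|_\infty^\theta\|P\|_1^{1-\theta}$ for all tetrahedral $P$, with $C$ independent of the dimension, forces $\theta\ge1/4$.
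\end{theorem}

Both statements, and the theorem of the next subsection, come from one construction.

\begin{lemma}\label{address}
For every $\varepsilon>0$ there is $\kappa>0$ with the following property. For all large $N$ and $L=\lfloor e^{\kappa N}\rfloor$ there are tetrahedral polynomials $F_1,\dots,F_L$ in $N$ variables, all translates of a single one, such that
\[
\sum_{t=1}^L|F_t|\le1\ \text{ on }\T^N\qquad\text{and}\qquad\|F_t\|_2\ge L^{-3/4-\varepsilon}.
\]
\end{lemma}

\begin{proof}
For $\eta\in\{\pm1\}^N$ let $\chi_\eta(z)=\prod_j\frac12(1+\eta_jz_j)$. These polynomials are orthogonal, $\|\chi_\eta\|_2^2=2^{-N}$, and
\[
|\chi_\eta(z)|^2=\prod_j\tfrac12(1+\eta_j\re z_j),\qquad\text{so that}\qquad\sum_\eta|\chi_\eta|^2=1 .
\]
Fix a small $\beta>0$, let $A=\{\eta\,;\ \sum_j\eta_j\ge\beta N\}$, and consider $F=\sum_{\eta\in A}\sigma_\eta\chi_\eta$ with independent random signs $\sigma_\eta$. By Stirling's formula,
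\begin{equation}\label{Ltwo}
\|F\|_2^2=2^{-N}\card A\ge e^{-IN-o(N)},\qquad I=\tfrac12\beta^2+O(\beta^4).
\end{equation}
With $\lambda=4\beta/3$ we have
\[
u(z):=\sum_{\eta\in A}|\chi_\eta(z)|^2\le e^{-\lambda\beta N}\prod_j(\cosh\lambda+\re z_j\,\sinh\lambda).
\]
Since $\int_\T(\cosh\lambda+\re z\,\sinh\lambda)^{1/2}dz=1+\frac3{16}\lambda^2+O(\lambda^4)$, it follows that
\[
\mathbb E\|F\|_1\le\int\sqrt u\le e^{-\kappa N},\qquad\kappa=\tfrac13\beta^2+O(\beta^4),
\]
where $\kappa$ does not depend on $N$. We choose $\beta$ so small that $\kappa>0$ and $I/(2\kappa)<\frac34+\varepsilon$.

Let $\Gamma\subset\T^N$ be the grid of $N$-th roots of unity. The convex hull of these roots contains the disc of radius $\cos(\pi/N)$. By separate affinity and \eqref{growth}, every tetrahedral $G$ therefore satisfies
\begin{equation}\label{grid}
\|G\|_\infty\le\cos(\pi/N)^{-N}\max_\Gamma|G|\le2\max_\Gamma|G|
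\end{equation}
for large $N$. Hoeffding's inequality gives $\mathbb P(|F(z)|>N)\le4e^{-N^2/4}$ for each $z$, and $\card\Gamma=N^N$. Together with Markov's inequality this lets us fix signs for which
\[
\|F\|_\infty\le2N\qquad\text{and}\qquad\|F\|_1\le2e^{-\kappa N}.
\]

Now let $\zeta_1,\dots,\zeta_L$ be independent and uniform on $\T^N$. For fixed $z$ the variables $X_t=|F(\zeta_tz)|/(2N)$ are independent, take values in $[0,1]$, and $\sum_t\mathbb EX_t\le1$. Hence $\mathbb E\exp\sum_tX_t\le e^{e-1}$ and $\mathbb P(\sum_tX_t>N^2)\le e^{2-N^2}$. So for some choice of the $\zeta_t$ we have $\sum_t|F(\zeta_tz)|\le2N^3$ on $\Gamma$. Applying \eqref{grid} to all sums $\sum_t\omega_tF(\zeta_tz)$ with $|\omega_t|=1$ extends this to $\T^N$, with the bound $4N^3$. By \eqref{Ltwo}, the polynomials $F_t(z)=F(\zeta_tz)/(4N^3)$ have the required properties.
\end{proof}

Below we identify $F_t$ with the $N$-linear form
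\[
\widetilde F_t(y^1,\dots,y^N)=y_1^1\cdots y_1^N\,F_t\big(y_2^1/y_1^1,\dots,y_2^N/y_1^N\big)
\]
on $\C^2$. It has the same coefficients, and $\sum_t|\widetilde F_t|\le1$ on the polydisc. Spaces of different dimensions are padded with zero coefficients.

\begin{proof}[Proof of Theorem \ref{lowermix}]
The $(N+1)$-linear form $\sum_tx_t\widetilde F_t(y)$ has supremum norm at most $1$. Hence $\MIX_q(N+1)\ge L^{1/q-3/4-\varepsilon}$, which is exponentially large if $\varepsilon<\frac1q-\frac34$. For the second statement observe that $\|F_t\|_\infty\le1$ and $\|F_t\|_1\le1/L$. So $L^{-3/4-\varepsilon}\le CL^{\theta-1}$ for arbitrarily large $L$.
\end{proof}

\subsection{Lower bounds -- part II}

\begin{theorem}\label{lowerlorentz}
For every $\varepsilon>0$ and all large $m$,
\[
\BH^{\rm mult}_{\ell_{\frac{2m}{m+1},1}}(m)\ge m^{3/4-\varepsilon}.
\]
\end{theorem}

A factor $m^{1/2}$ comes from the next lemma, a variant of the construction in \cite{BH} whose coefficients are spread over many dyadic levels. The remaining factor is supplied by Lemma \ref{address}.

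\begin{lemma}\label{chain}
For all $k\ge2$ and $t\ge1$ there is a $k$-linear form $A_t$ of supremum norm at most $1$ with the following property. For each $i=t(k+1)+j$ with $1\le j\le k-1$, at least $2^{i-t}$ of its coefficients have modulus at least $2^{-i/2}/(8\sqrt k)$.
\end{lemma}

\begin{proof}
Let $n=2^t$, and let $H$ be the unitary Fourier matrix of order $n$. Let $V^0$ be the identity and $V^1$ the unitary Fourier matrix of order $2$, and let $R$ be a plane rotation whose off-diagonal entries have modulus $k^{-1/2}$. Then
\[
U_{(\mu,l,e),(\mu',l',e')}=R_{\mu\mu'}\,H_{ll'}\,V^\mu_{ee'},\qquad\mu,\mu',e,e'\in\{0,1\},\quad1\le l,l'\le n,
\]
is a unitary matrix of order $4n$. Therefore
\[
A_t(x^1,\dots,x^k)=\frac1{4n}\sum_{s_1,\dots,s_k}x^1_{s_1}U_{s_1s_2}x^2_{s_2}\cdots U_{s_{k-1}s_k}x^k_{s_k}
\]
has supremum norm at most $1$. Consider the indices $s_v=(\mu_v,l_v,e_v)$ with
\[
\mu_1=\dots=\mu_j=1,\qquad\mu_{j+1}=\dots=\mu_k=0,\qquad e_{j+1}=\dots=e_k .
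\]
There are $n^k2^{j+1}\ge2^{i-t}$ of them. Each corresponding coefficient has modulus
\[
\frac1{4n}\,k^{-1/2}\Big(1-\frac1k\Big)^{\frac{k-2}2}n^{-\frac{k-1}2}\,2^{-j/2}\ge\frac{2^{-i/2}}{8\sqrt k}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerlorentz}]
We may assume $\varepsilon<1/4$, and apply Lemma \ref{address} with $\varepsilon/2$. Let $N$ be the largest integer with $NL\le m$. Then $N=O(\log m)$ and $L\ge c\,m/\log m$, where $c$ denotes positive constants which depend only on $\varepsilon$. Put $k=m-N$, and let $a$ be the matrix of the $m$-linear form
\[
\sum_{t=1}^L\widetilde F_t(y)\,A_t(x_{(t)}),
\]
in which the forms $A_t$ act on disjoint sets of variables. Clearly $\|a\|_\infty\le1$.

The $F_t$ have at most $2^N$ coefficients, whose moduli do not depend on $t$. As $\sum_{\nu\le2^N}1/\nu\le N+1$, there is $\nu$ such that the $\nu$-th largest modulus $\sigma$ satisfies
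\[
\sigma\sqrt\nu\ge(N+1)^{-1/2}\|F_1\|_2 .
\]
The $L(k-1)$ integers $i=t(k+1)+j$ are distinct. For each of them, at least $\nu2^{i-t}$ entries of $a$ have modulus at least $s_i=\sigma2^{-i/2}/(8\sqrt m)$. With $\frac1p=\frac{m+1}{2m}$ and $i\ge t(m+1-N)$ we get
\[
s_i\,(\nu2^{i-t})^{1/p}\ge\frac{\sigma\sqrt\nu}{8\sqrt m}\;2^{\frac{i-t(m+1)}{2m}}\ge\frac{\sigma\sqrt\nu}{8\sqrt m}\;2^{-\frac{tN}{2m}}\ge\frac{\sigma\sqrt\nu}{8\sqrt{2m}} .
\]
Integrating in \eqref{lorentz} over the disjoint intervals $(s_i/\sqrt2,s_i]$, we conclude that
\[
\|a\|_{\ell_{p,1}}\ge c\,L(k-1)\,\frac{\|F_1\|_2}{\sqrt{mN}}\ge c\,\sqrt{\frac mN}\;L^{1/4-\varepsilon/2}.
\]
For large $m$ the right side exceeds $m^{3/4-\varepsilon}$.
\end{proof}

\section{The polynomial $\pmb{\BH}$-inequality for tetrahedral polynomials}

Polarization would cost a factor exponential in $m$, but Theorem \ref{Lone} applies directly to partial derivatives. For a tetrahedral polynomial $P=\sum_Sc_S\prod_{j\in S}z_j$ the \emph{influence} of the $j$-th variable is
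\[
\Inf_j(P)=\|\partial_jP\|_2^2=\sum_{S\ni j}|c_S|^2 .
\]

\begin{theorem}\label{poly}
Let $P$ be a tetrahedral polynomial of degree at most $m$ with $\|P\|_\infty\le1$. Then
\[
\sum_j\Inf_j(P)^{3/4}\le em
\qquad\text{and}\qquad
\Big(\sum_S|c_S|^{\frac{6m}{3m+1}}\Big)^{\frac{3m+1}{6m}}\le3 .
\]
If $P$ is $m$-homogeneous, then $\max_j\Inf_j(P)\ge e^{-4}\|P\|_2^8$.
\end{theorem}

\begin{proof}
Fix $z\in\T^n$, and choose $\omega\in\T^n$ with $\omega_j\partial_jP(z)=|\partial_jP(z)|$. By \eqref{growth}, the function $t\mapsto P(z+t\omega)$ is bounded by $e$ on the circle $|t|=1/m$. Cauchy's estimate gives $\sum_j|\partial_jP(z)|\le em$. Since $\partial_jP$ is a Fourier coefficient of $P$ with respect to $z_j$, we have $\|\partial_jP\|_\infty\le1$. So, with $w_j=\|\partial_jP\|_2$, Theorem \ref{Lone} yields
\[
\sum_jw_j^{3/2}\le\sum_j\|\partial_jP\|_1\le em .
\]
This is the first statement. It implies the last one, because $\sum_jw_j^2=m\|P\|_2^2$ for $m$-homogeneous $P$.

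For the second statement we proceed as in Lemma \ref{blei}. For $c_S\ne0$ let
\[
\rho_S=\prod_{j\in S}w_j^{-1/(2m)}\le1+\frac1m\sum_{j\in S}w_j^{-1/2}.
\]
Then $\sum_S|c_S|^2\rho_S\le1+e$, and
\[
\sum_S\rho_S^{-3m}\le e^m\sum_S\prod_{j\in S}\frac{w_j^{3/2}}e\le e^m\exp\Big(\frac1e\sum_jw_j^{3/2}\Big)\le e^{2m}.
\]
By H\"older's inequality the $\ell_{\frac{6m}{3m+1}}$-norm of the coefficients is at most $(1+e)^{1/2}e^{1/3}<3$.
\end{proof}

\noindent On the Boolean cube, the Aaronson-Ambainis conjecture, recently proved in \cite{Tu}, provides an influence bounded below by a power of the variance divided by a power of the degree. For completely bounded forms see \cite{BSW}. In the last statement of Theorem \ref{poly} the degree does not appear at all. Our method does not cover polynomials with higher powers of the variables.

\subsection{Square-free Dirichlet polynomials}

Let $D(s)=\sum_{n\le x}a_nn^{-s}$, where $x\ge2$ and $a_n=0$ unless $n$ is square-free. Substituting $z_p$ for $p^{-s}$, for each prime $p$, turns $D$ into a tetrahedral polynomial $P$. The curve $t\mapsto(p^{-it})_{p\le x}$ is equidistributed in the torus, and so $\|D\|_\infty:=\sup_t|D(it)|=\|P\|_\infty$ (see, e.g., \cite{DGMS}). The first two estimates below hold uniformly in the length $x$.

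\begin{corollary}
Let $D\ne0$ be as above, with $\|D\|_\infty=1$ and $V=\sum_n|a_n|^2$. Then, for $0<\varepsilon<1$,
\begin{gather*}
\limsup_{T\to\infty}\frac1{2T}\big|\{t\in[-T,T]\,;\ |D(it)|\le\varepsilon\}\big|\le\frac{\log V}{\log\varepsilon},
\qquad
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|D(it)|\,dt\ge V^{3/4},\\
\sum_p\log p\,\Big(\sum_{n\,:\,p\mid n}|a_n|^2\Big)^{3/4}\le e\log x .
\end{gather*}
\end{corollary}

\begin{proof}
By equidistribution, the first estimate follows from Corollary \ref{remez} (the set $\{|P|\le\varepsilon\}$ is closed), and the second from Theorem \ref{Lone}. For the third, let $u$ lie in the closed polydisc. The function $s\mapsto x^{-s}P\big((p^su_p)_p\big)$ is bounded for $\re s\ge0$, and its modulus is at most $1$ on the imaginary axis. By the Phragm\'en-Lindel\"of principle, $|P(\zeta)|\le e$ whenever $|\zeta_p|\le p^{1/\log x}$ for all $p$. This applies to $\zeta_p=z_p+t\omega_p\log p$ with $|z_p|=|\omega_p|=1$ and $|t|=1/\log x$. Cauchy's estimate gives
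\[
\sum_p\log p\;|\partial_pP(z)|\le e\log x ,
\]
and we conclude with Theorem \ref{Lone}, as in the proof of Theorem \ref{poly}.
\end{proof}

\end{document}
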